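\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\check{X}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Defective spectra and the poles of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esterov and Forsg{\aa}rd that a finite
spectrum $A\subset\RR^{1+n}$ is dual defective exactly when it contains no
iterated circuit. Defectivity is the vanishing of a Gram determinant which is
homogeneous of negative degree. This determinant is nonzero if and only if it has
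a pole, and each pole splits off one circuit.
\end{abstract}

\maketitle

\section{Introduction}

One expects the existence of a singular zero to impose a single condition on the
coefficients of an exponential sum. The spectra $A$ for which it imposes more are
called \emph{dual defective}. When $A$ lies in a lattice, they correspond to the
toric varieties whose projective dual is not a hypersurface \cite{GKZ94}. Esterov
conjectured \cite{Est10}, and later proved \cite[Cor.~3.20]{Est18}, that a lattice
configuration is defective precisely when it contains no \emph{iterated circuit}.
Forsg{\aa}rd \cite[Thm.~6.4]{For19} extended this to all real spectra. We prove his
theorem anew (Theorem~\ref{thm:Main}).

The lattice case has been approached in several other ways: by tropicalization
\cite{DFS07}, by non-splitting flags in the Gale dual \cite{CC07}, and by Cayley
decompositions \cite{FI}. Cattani and Dickenstein \cite{CD22} and Selyanin
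\cite{Sel26} showed combinatorially that these criteria agree with Esterov's.
Checa and Kaihnsa \cite{CK26} have generalized the criteria by circuits and by flags
to vertically parametrized polynomial systems. These works study defectivity for
integer exponents. The only earlier proof for real exponents known to us is that of
\cite{For19}, and it is the one with which we compare ours.

That proof studies a polynomial, the \emph{cuspidal form} of $A$. A Laplace
expansion and an identity for complementary minors relate it to the dual variety.
A product formula for block diagonal configurations gives one implication of the
theorem. The other comes from a restriction formula, a computation of the
multiplicities of linear factors, a pigeonhole count, and a double induction.

We work instead with the bilinear form $\sum_i y_iz_i/x_i$ on the space of linear
relations of $A$. Its radical is the kernel of the differential of the
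Horn--Kapranov uniformization (Proposition~\ref{pro:Kernel}). Its determinant has
negative degree in $x$, so it is nonzero if and only if it has a pole. In a suitable
basis a given pole can come from only one entry of the matrix, and the residue
can be read off (Theorem~\ref{thm:Poles}). This one computation gives both
implications. It replaces all the steps listed above, and we quote no result from
the literature.

Several ingredients have precedents. Testing defectivity by the rank of the
uniformization is standard; see \cite[Thm.~6.1]{For19}. The idea of removing a class
of parallel Gale vectors with nonzero sum appears in \cite{CC07} and \cite{For19},
and our pole selects the same kind of class as Forsg{\aa}rd's pigeonhole count
(Remark~\ref{rem:Cuspidal}). Our determinant occurs as a Jacobian in the work of
Szenes and Vergne \cite{SV04}, where iterated residues along flags are a basic tool.
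What we contribute is the observation that a single residue of it proves the whole
theorem.

\section{Prelude: Relations and the Horn--Kapranov Uniformization}

\subsection{The setup}
A \emph{spectrum} is a family $A=(\alpha_0,\dots,\alpha_N)$ which spans $\RR^{1+n}$
and lies in an affine hyperplane missing the origin. Here $n\geq1$, and points may
be repeated. The \emph{dual variety} $\cX_A\subset(\CC^\times)^{1+N}$ consists of
those $c$ for which $\sum_i c_ie^{\pair{w}{\alpha_i}}$ has a singular complex zero.
We call $A$ \emph{dual defective} if $\cX_A$ is empty or has codimension at
least~$2$.

Any point of $A$ may be taken as $\alpha_0$. After a linear change of variables we
have $\alpha_i=(1,a_i)$ with $a_0=0$, and $a_1,\dots,a_N$ span $\RR^n$. Dividing by
$e^{w_0}$, we are left with
\[
f_c(w)=\sum_{i=0}^N c_i\,e^{\pair{w}{a_i}},\qquad w\in\CC^n.
\]
For $I\subset[N]=\{1,\dots,N\}$, let $V_I$ be the linear span of $(a_i)_{i\in I}$,
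and let
\[
K_I=\Big\{\,x\in\CC^I \;\Big|\; \sum_{i\in I}x_ia_i=0\,\Big\}
\]
be its space of linear relations. For $J\subset I$ we regard $K_J$ as a subspace of
$K_I$. Put $K=K_{[N]}$, so that $\dim K=N-n$. We write $|x|$ for the sum of the
coordinates of $x$.

\subsection{Iterated circuits}
A family of points is a \emph{circuit} if its affine relations form a line spanned
by a relation with no zero coefficient.

\begin{definition}
Let $J,S\subset[N]$ be disjoint. We call $S$ a \emph{circuit over $J$} if the origin
and the images of $(a_i)_{i\in S}$ form a circuit in $\RR^n/V_J$. An \emph{iterated
circuit based at $\alpha_0$} is a subfamily of $A$ indexed by
$\{0\}\sqcup S_1\sqcup\dots\sqcup S_p$, where each $S_j$ has at least two elements
and is a circuit over $S_1\cup\dots\cup S_{j-1}$, and where
$V_{S_1\cup\dots\cup S_p}=\RR^n$.
\end{definition}

In a basis adapted to the spaces $V_{S_1\cup\dots\cup S_j}$, this is the block
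triangular configuration with circuits on the diagonal of
\cite[Def.~4.3, Rem.~4.4]{For19}.

The linear relations of $(a_i)_{i\in S}$ modulo $V_J$ are the restrictions to $S$ of
the elements of $K_{J\cup S}$. Such a relation $\gamma$ becomes an affine one when
the origin is given the coefficient $-|\gamma|$. So $S$ is a circuit over $J$ if and
only if
\begin{equation}\label{eqn:Circuit}
\text{the image of } K_{J\cup S}\to\CC^S \text{ is a line } \CC\gamma,
\text{ with all } \gamma_i\neq0 \text{ and } |\gamma|\neq0 .
\end{equation}
In particular, $\{i\}$ is a circuit over $J$ if and only if $a_i\in V_J$.

\subsection{The uniformization}
The sum $f_c$ has a singular zero at $-w$ exactly when the numbers
$x_i=c_ie^{-\pair{w}{a_i}}$ satisfy $\sum_{i=0}^N x_ia_i=0$ and
$\sum_{i=0}^N x_i=0$. Hence $\cX_A$ is the image of the Horn--Kapranov map
\cite{Kap91,RR16}
\[
\Phi(w,x)=\big(x_i\,e^{\pair{w}{a_i}}\big)_{i=0}^N,\qquad x_0=-|x|,
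\]
defined for those $(w,x)\in\CC^n\times K$ with $x_0x_1\cdots x_N\neq0$. As in
\cite{For19}, the dimension of $\cX_A$ is the maximal rank of $\mathrm d\Phi$; for
lattice configurations this is the usual dimension. Since $\CC^n\times K$ has
dimension $N$, the spectrum is non-defective if and only if $\mathrm d\Phi$ is
injective at some point.

\section{The Reciprocal Form}

\begin{definition}
Let $I\subset[N]$. For $x\in K_I$ with no zero coordinate, the \emph{reciprocal
form} on $K_I$ is
\[
q_x(y,z)=\sum_{i\in I}\frac{y_iz_i}{x_i}.
\]
We call $I$ \emph{regular} if there is such an $x$ for which $q_x$ is
nondegenerate. The empty set is regular.
\end{definition}

\begin{proposition}\label{pro:Kernel}
The spectrum $A$ is non-defective if and only if $[N]$ is regular.
\end{proposition}

\begin{proof}
A vector $(v,y)\in\CC^n\times K$ lies in the kernel of $\mathrm d\Phi$ at $(w,x)$ if
and only if $|y|=0$ and
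\[
y_i+x_i\pair{v}{a_i}=0,\qquad i=1,\dots,N.
\]
Summing these equations gives $|y|=0$, so that condition is redundant. The map
$v\mapsto(\pair{v}{a_i})_{i\in[N]}$ is an isomorphism from $\CC^n$ onto the
annihilator $K^\perp$. Therefore $(v,y)\mapsto y$ identifies the kernel with
$\{y\in K\mid (y_i/x_i)_i\in K^\perp\}$, which is the radical of $q_x$.

It remains to note that the extra requirement $|x|\neq0$ in the domain of $\Phi$ is
harmless. If $q_x$ is nondegenerate, then $y\mapsto q_x(x,y)=|y|$ is a nonzero linear
form on $K$, so we can achieve $|x|\neq0$ by perturbing $x$.
\end{proof}

\section{Poles}

Suppose that no coordinate $x_i$, $i\in I$, vanishes identically on $K_I$. Let
$D_I(x)$ be the determinant of $q_x$ in a fixed basis of $K_I$, with
$D_\emptyset=1$. It is a rational function on $K_I$, and $I$ is regular if and only
if $D_I\neq0$.

\begin{theorem}\label{thm:Poles}
A nonempty set $I\subset[N]$ is regular if and only if $I=J\sqcup S$, where $J$ is
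regular and $S$ is a circuit over $J$.
\end{theorem}

\begin{proof}
Either condition implies that no coordinate vanishes identically on $K_I$; for the
second, use \eqref{eqn:Circuit} when $i\in S$ and the regularity of $J$ when
$i\in J$. So we may assume this, and then $m=\dim K_I\geq1$. The function $D_I$ is
homogeneous of degree $-m$, and its denominator is a product of coordinates. As no
nonzero polynomial has negative degree, \emph{$I$ is regular if and only if $D_I$ has
a pole along one of the hyperplanes $\{x_i=0\}$ of $K_I$.}

Let $H$ be one of these hyperplanes. Let $S$ index the coordinates which vanish on
$H$, and put $J=I\setminus S$, so that $H=K_J$. Choose linear coordinates
$t_1,\dots,t_m$ on $K_I$ with $H=\{t_m=0\}$. For $i\in S$ we have $x_i=\gamma_it_m$
with $\gamma_i\neq0$. Hence the terms of $q_x$ indexed by $S$ affect only the
$(m,m)$ entry of its matrix, to which they add
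\[
\sum_{i\in S}\frac{\gamma_i^2}{\gamma_it_m}=\frac{|\gamma|}{t_m}.
\]
The terms indexed by $J$ give a matrix $G$ with no pole along $H$. Let $G'$ be $G$
without its last row and column. On $H$, it is the matrix of the reciprocal form of
$J$. Thus
\[
D_I=\det G+\frac{|\gamma|}{t_m}\det G',
\qquad\text{and so}\qquad
(t_mD_I)\big|_H=|\gamma|\,D_J .
\]
It follows that $D_I$ has a pole along $H$ if and only if $D_J\neq0$ and
$|\gamma|\neq0$. By \eqref{eqn:Circuit}, this says that $J$ is regular and $S$ is a
circuit over $J$.

Finally, every decomposition $I=J\sqcup S$ as in the statement arises from such an
$H$. Indeed, by \eqref{eqn:Circuit} the kernel $K_J$ of $K_I\to\CC^S$ is a
hyperplane. The coordinates in $S$ vanish on it, and no others do, since $J$ is
regular.
\end{proof}

\section{Defective Spectra}

\begin{theorem}[Esterov, Forsg{\aa}rd]\label{thm:Main}
A spectrum $A\subset\RR^{1+n}$ is dual defective if and only if it contains no
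iterated circuit. Moreover, a non-defective spectrum contains an iterated circuit
based at any prescribed point.
\end{theorem}

\begin{proof}
Take any point as $\alpha_0$. By Proposition~\ref{pro:Kernel} and repeated use of
Theorem~\ref{thm:Poles}, the spectrum is non-defective if and only if $[N]$ has an
ordered partition in which each part is a circuit over the union of the earlier
parts.

Given such a partition, discard the parts with one element. Each of them lies in the
span of its predecessors, so no span changes, and an iterated circuit based at
$\alpha_0$ remains. Conversely, an iterated circuit based at $\alpha_0$ spans
$\RR^n$, so appending the unused indices one at a time gives such a partition.
\end{proof}

The proof applies verbatim to complex spectra. For the free choice of base point in
the lattice case, compare \cite[Lem.~22]{CC07}.

\begin{example}
Let $(a_1,\dots,a_4)=(e_1,2e_1,e_2,2e_2)$. The relations are $x=(-2s,s,-2t,t)$, and
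$D_{[4]}=1/(st)$. The pole $t=0$ splits off $S_2=\{3,4\}$. Its residue $1/s$ has a
pole which splits off $S_1=\{1,2\}$.
\end{example}

\begin{example}
For the triangular prism, $(a_1,\dots,a_5)=(e_1,e_2,e_3,e_1+e_3,e_2+e_3)$, the
relations are $x=(-s,-t,-s-t,s,t)$. The terms of $q_x$ with denominators $\pm s$
cancel, as do those with denominators $\pm t$. What remains has rank one, so
$D_{[5]}=0$ and the prism is defective.
\end{example}

\begin{remark}\label{rem:Cuspidal}
Suppose that $A$ is not a pyramid. By the Cauchy--Binet formula and
\cite[Lem.~2.7]{For19}, the cuspidal form is a nonzero constant multiple of
$x_1\cdots x_N\,D_{[N]}$. A pole of $D_{[N]}$ therefore corresponds to a class of $k$
proportional coordinates whose common linear form divides the cuspidal form fewer
than $k$ times. Forsg{\aa}rd finds such a class by counting linear factors. Dividing
by $x_1\cdots x_N$ makes the count unnecessary, and treats $k=1$ and $k>1$ alike.
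\end{remark}

\end{document}
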